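\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\Min}{\operatorname{Min}}

\begin{document}

\title{Nonholonomic systems via characteristic classes:\\
obstructions to integrability and integrable moving frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The motions of a \emph{nonholonomic} (NH) system in general minimize nothing. The theorems of Kozlov and Taimanov, which forbid analytically integrable geodesic flows on manifolds with a large fundamental group, therefore do not apply to them. We ask which closed manifolds carry integrable analytic NH systems. In the first part we find a \emph{topological obstruction}, valid in every dimension and for every constraint distribution. At energies above the maximum of the potential, no NH system is integrable if its configuration space maps with odd degree to a closed manifold that is negatively curved, or locally symmetric of noncompact type. The same holds for the shape space of a $G$-Chaplygin system. In dimension three, only \emph{graph manifolds} can carry integrable systems. Neither an invariant measure nor a Hamiltonization is assumed: time reversal, through a Stiefel--Whitney number, takes the place of the variational principle. In the second part we use \emph{moving frames} to show that Taimanov's theorem itself fails for NH systems. Every finitely presented group is the fundamental group of the configuration space of an integrable, volume preserving, totally nonholonomic system. Every principal circle bundle over a closed oriented surface is the shape space of a Chaplygin system that has an invariant volume and linear flow on two-tori, and whose compressed equations are not Hamiltonizable.
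\end{abstract}

\tableofcontents

\bigskip
{\small
\begin{quotation}
``Thus one can expect that the class of manifolds admitting integrable Carnot--Carath\'eodory geodesic flows is wider than the class of manifolds admitting integrable Riemannian geodesic flows'' \citep{Taimanov97}.
\end{quotation}}

\section{Introduction and outline}

In the closing section of their paper on moving frames, \citet{EKMR} point out how far the general theory of nonholonomic systems trails the Hamiltonian one, especially where integrability is concerned. There is a stock of solved examples, usually with an invariant measure and invariant two-tori, but no agreed definition (see also \citealp{BatesCushman}). They ask how such examples are related to Hamiltonian systems.

We take up a question that can be answered without choosing among the definitions: \emph{on which manifolds can an integrable NH system live?} Throughout, ``analytic'' means real analytic, and configuration and shape spaces are connected.

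\subsection{Topology and integrability: Hamiltonian mechanics}

\citet{Kozlov79} proved that an analytic geodesic flow on a closed oriented surface of genus at least two has no analytic integral independent of the energy. \citet{Taimanov88} extended this to all dimensions: \emph{a closed manifold with an analytically integrable geodesic flow has a virtually abelian fundamental group}. With $C^\infty$ integrals the conclusion fails \citep{Butler99,BT}. See \citet{Butler05} for obstructions under weaker tameness assumptions, and \citet{BJ} for a survey.

Taimanov's proof has two ingredients. Analyticity makes the singular set of the integrals tame, and the calculus of variations supplies a geodesic in every homotopy class. The second ingredient survives for the \emph{shortest} paths of a distribution, the subject of our epigraph; see \citet{Kruglikov}. It is lost for the \emph{straightest} paths, which are the ones that occur in mechanics. When the distribution has rank $r$, those leaving a given point sweep out a set of dimension at most $r$.

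One can apply the Hamiltonian theorems after a Chaplygin time change. This requires an invariant measure and, with three or more degrees of freedom, strong further conditions \citep{GNM}. We know of no earlier topological obstruction for general NH systems in higher dimensions.

\subsection{Nonholonomic systems}

We consider natural systems on a manifold $Q$, given by a Riemannian metric, a potential $V$ and a constraint distribution $\D\subset TQ$ of rank $r$. All data are analytic. A motion is a curve tangent to $\D$ whose Euler--Lagrange covector annihilates $\D$. The energy $\frac12|\dot q|^2+V$ is conserved. We call $\D$ \emph{totally nonholonomic} if its sections and their iterated brackets span $TQ$ at every point. The intermediate ranks need not be constant.

\paragraph{$G$-Chaplygin systems.} Here $Q\to S$ is a principal $G$-bundle, $\D$ is a connection, and the metric and potential are $G$-invariant. The equations \emph{compress} to a second order system on the shape space $S$, which conserves an energy of the same form. The compressed system is \emph{Hamiltonizable} if, after a change of time, it is the Hamiltonian flow of the energy for some symplectic form. This includes the conformally symplectic and the affine symplectic structures of \citet{EKMR}.

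\paragraph{Reversibility.} Let $\D\to Q$ be an analytic Euclidean vector bundle of rank $r\ge1$ over a closed manifold. Let $E$ be its unit sphere bundle, and put $\iota(v)=-v$. By a \emph{reversible flow of rank $r$ over $Q$} we mean an analytic vector field $X$ on $E$ such that
\begin{equation}\label{rev}
X\ \text{has no zeros},\qquad \iota_*X=-X .
\end{equation}

An energy level $h>\max V$ of an NH system on a closed manifold is of this form, after rescaling the fibers. Indeed the velocity never vanishes on it, and $q(-t)$ is a motion whenever $q(t)$ is. In the same way, a Chaplygin system with closed shape space gives a reversible flow of rank $\dim S$ over $S$. So does any analytic affine connection on $S$, if we project its spray to the bundle of directions.

\paragraph{Terminology.} A \emph{tame integral} of $X$ is a continuous map $I:U\to\R^k$ that is constant along orbits and has a globally subanalytic graph, where $U\subset E$ is open, dense and invariant.\footnote{That is, the graph is definable in the o-minimal structure $\R_{\rm an}$, once $E$ is embedded analytically in a Euclidean space.} The main example is a finite list of analytic first integrals, with $U=E$. We write $\Lambda_z$ for the connected component through $z$ of the level set $I^{-1}(I(z))$.

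We call $X$ \emph{integrable} if, for some tame integral and a dense set of points $z$, the set $\Lambda_z$ is homeomorphic to a torus or a cylinder $\T^a\times\R^b$. This is deliberately weak. With analytic integrals, independent on a dense subset of $E$, it follows from each of the usual notions:
\begin{itemize}
\item Liouville or noncommutative integrability, after any Hamiltonization;
\item integrability in the sense of \citet{Bogo};
\item Euler--Jacobi integrability on two-tori \citep{Kozlov02}.
\end{itemize}
The examples we construct are integrable in a much stronger sense.

\subsection{Main results}

\paragraph{Results on obstructions.} The main result is Theorem \ref{main}. Here is a special case. \emph{Suppose that $Q$ maps with odd degree to a closed manifold that is negatively curved, or locally symmetric of noncompact type. Then no reversible flow over $Q$ is integrable.} More precisely, whatever tame integrals one finds, there is an open set of points $z$ for which $\pi_1(\Lambda_z)$ is not even amenable.

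It follows that \emph{a closed orientable three-manifold that is the configuration or shape space of a system integrable at an energy above $\max V$ is a graph manifold} (Corollary \ref{graph}). We also bound the number of analytic integrals (Corollary \ref{count}). The bound is attained on every closed orientable hyperbolic three-manifold.

\paragraph{Results on integrable systems.} Our obstruction involves the fundamental class as well as the fundamental group. This cannot be avoided, because \emph{every finitely presented group} occurs for an integrable, totally nonholonomic system with an invariant volume (Theorem \ref{groups}).

Taimanov's conclusion fails even for Chaplygin systems with three degrees of freedom (Theorem \ref{circle}). Of Thurston's eight geometries, it allows only $S^3$, $S^2\times\R$ and $\R^3$. Integrable Chaplygin systems exist for all six Seifert geometries, and never for the hyperbolic one. We do not settle the case of $\mathrm{Sol}$.

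\paragraph{What replaces the variational principle.} Forget the direction of time. A reversible flow then becomes a line field on the projective bundle $P=E/\iota$, and \eqref{rev} identifies this line field with the tautological line bundle. Integrability would let us deform a fiber $\R P^{r-1}$ of $P\to Q$ into a cobordant submanifold whose tangent bundle contains a copy of the tautological bundle. A Stiefel--Whitney number forbids this.

\section{Nonholonomic topology: an obstruction to integrability}\label{obstruction}

Let $M$ be a closed connected Riemannian manifold of dimension at least two. We say that $M$ has \emph{few closed geodesics} if its sectional curvature is nonpositive and the points lying on no closed geodesic form a set of positive measure. Examples are given in Lemma \ref{few}.

\begin{theorem}\label{main}
Let $X$ be a reversible flow of rank $r$ over $Q$. Let $F:Q\to M$ be a smooth map to a manifold with few closed geodesics. Assume that the regular fibers of $F$ have odd Euler characteristic and dimension less than $r$.

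Then for every tame integral of $X$ there is a nonempty open set of points $z\in E$ for which the image of $\pi_1(\Lambda_z)$ in $\pi_1(M)$ is not amenable. In particular, $X$ is not integrable.
\end{theorem}

Regular fibers of $F$ are cobordant, so the parity of their Euler characteristic is well defined. If $\dim Q=\dim M$, the hypothesis says that $F$ has odd degree. For a compressed Chaplygin system the condition on the dimension is automatic.

\paragraph{Outline.} Put $P=E/\iota$, $d=\dim P$ and $\Gamma=\pi_1(M)$. Let $\pi:P\to Q$ be the projection, and let $f=F\circ\pi$. The field $X$ projects to a line field $L\subset TP$. The vectors $X_v$ and $X_{-v}$ project to opposite vectors. Hence $tv\mapsto tX_v$ defines an isomorphism
\begin{equation}\label{taut}
(\text{tautological line bundle of }P)\ \cong\ L .
\end{equation}
Call a path connected subset of $E$ or $P$ \emph{small} if its fundamental group has amenable image in $\Gamma$. Path connected subsets of small sets are small.

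We assume that the conclusion of Theorem \ref{main} fails for some tame integral. We stratify $P$ by small invariant submanifolds, and build a partition of unity adapted to them. We use it to deform $f$ so that a generic fiber is nowhere orthogonal to $L$. Finally we show that this contradicts \eqref{taut}.\footnote{The use of subanalytic geometry goes back to \citet{Taimanov88}. Factoring a map through the nerve of an amenable cover is the idea behind the vanishing theorem of \citet{Gromov}. That theorem gives no contradiction here, since a sphere bundle with fibers of positive dimension already has zero simplicial volume.}

\subsection{An invariant stratification}

We use the following standard facts.
\begin{enumerate}
\item[(S1)] \emph{Hardt triviality.} The image of a continuous globally subanalytic map has a finite partition into contractible globally subanalytic cells, over each of which the map is a trivial bundle \citep[Chapters 3 and 9]{vdD}.
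\item[(S2)] If $Z$ is subanalytic of dimension at most $j$, the points near which $Z$ is not an analytic $j$-dimensional submanifold form a subanalytic subset of $Z$ of dimension less than $j$ \citep{Tamm,BM}.
\item[(S3)] Let $Y,Y'$ be disjoint submanifolds. The pair $(Y',Y)$ satisfies \emph{Whitney's conditions} at $p\in Y$ if the following holds. Whenever $p_\nu\in Y'$ and $q_\nu\in Y$ tend to $p$, and $T_{p_\nu}Y'\to\tau$, the space $\tau$ contains $T_pY$ and every limit of the secant lines $q_\nu p_\nu$. If $Y$ and $Y'$ are subanalytic, the set where this fails is subanalytic of dimension less than $\dim Y$ \citep{Verdier,vdDM}.
\item[(S4)] \emph{Local triviality.} A point of a $j$-dimensional stratum of a Whitney stratification has arbitrarily small neighborhoods homeomorphic to $\R^j\times\operatorname{cone}(K)$, by a map that preserves strata. Here $K$ is a compact stratified set with finitely many connected strata, and the cone is open \citep{Mather,GM}.
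\end{enumerate}

\begin{proposition}\label{strat}
If the conclusion of Theorem \ref{main} fails, there are closed sets
$\emptyset=Z_0\subset Z_1\subset\dots\subset Z_d=P$
with the following properties.
\begin{enumerate}
\item[(i)] Each $Y_j=Z_j\setminus Z_{j-1}$ is empty or a $j$-dimensional submanifold. The pairs $(Y_l,Y_j)$ with $l>j$ satisfy Whitney's conditions.
\item[(ii)] The line field $L$ is tangent to every $Y_j$.
\item[(iii)] Every component of every $Y_j$ is small.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply (S1) to $I$. The components of the preimages of the cells partition $U$ into finitely many invariant subanalytic sets $W$. For $z\in W$, the inclusion $\Lambda_z\subset W$ is a homotopy equivalence. By our assumption, every $W$ with nonempty interior is therefore small.

Let $O'$ be the union of the interiors of the sets $W$, and put $O=O'\cap\iota O'$. This set is open, dense and subanalytic. It is invariant under the flow and under $\iota$, and all its components are small. The components of $O/\iota$ are small too, since a group with an amenable subgroup of finite index is amenable.

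We first construct the filtration in $E$. Put $Z_d=E$, $Y_d=O$ and $Z_{d-1}=E\setminus O$. Given $Z_j$ with $j<d$, let $Y_j$ be the set of its points that have a neighborhood in $Z_j$ with two properties: it is an analytic $j$-dimensional submanifold, and every $Y_l$ with $l>j$ satisfies Whitney's conditions along it. By (S2) and (S3), the set $Z_{j-1}=Z_j\setminus Y_j$ is closed and subanalytic, of dimension less than $j$.

No choices were made. So every analytic diffeomorphism that preserves $O$ preserves all the $Z_j$. This applies to $\iota$ and to the flow of $X$. The set $Z_0$ is finite and invariant, hence empty, because $X$ has no zeros. Passing to $P$ we get (i) and (ii), and also (iii) for $j=d$.

Now let $Y$ be a component of $Y_j$, with $j<d$. In a neighborhood $B$ of $y\in Y$ given by (S4) we have
\[
B\cap Y\cong\R^j\times\{\text{vertex}\},\qquad B\cap Y_d\cong\R^j\times(0,1)\times K^\circ .
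\]
Here $K^\circ$ has finitely many components, and it is nonempty because $Y_d$ is dense. Call the germ at $y$ of a component of $B\cap Y_d$ a \emph{sector} at $y$. The product structure shows that this notion does not depend on $B$. It also shows that the sectors form a finite covering space of $Y$, trivialized over $B\cap Y$ by $\pi_0(B\cap Y_d)$.

Fix $y_0\in Y$, a neighborhood $B_0$ as above, and a sector at $y_0$. Fix a point $o$ in the corresponding component of $B_0\cap Y_d$, and a path in $B_0$ from $y_0$ to $o$. The loops in $Y$ that carry the sector back to itself form a subgroup of finite index in $\pi_1(Y,y_0)$.

Cut such a loop into arcs, each lying in one neighborhood $B$, with the first and last in $B_0$. Replace $y_0$ by $o$, and each other cut point by a nearby point of the transported sector. Replace each arc by a path in the corresponding component of $B\cap Y_d$. We get a loop in $Y_d$ based at $o$. The sets $B$ are contractible, so this loop is homotopic in $P$ to the original one, along the fixed path.

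Thus the image of a subgroup of finite index of $\pi_1(Y)$ lies in the image of $\pi_1(Y_d,o)$, which is amenable. Hence $Y$ is small.
\end{proof}

Analyticity plays no further role in the proof.

\subsection{A partition of unity adapted to the flow}

Fix a Riemannian metric on $P$. The next construction uses nested tubes in the manner of \citet{Mather}. It is the only place where (ii) is needed.

\begin{proposition}\label{partition}
There are a smooth partition of unity $\varphi=(\varphi_1,\dots,\varphi_d):P\to\R^d$ and open sets $T_j\supset\supp\varphi_j$ such that
\begin{enumerate}
\item[(a)] every component of every $T_j$ is small;
\item[(b)] at no point $p\in P$ is $L_p$ orthogonal to $\ker d\varphi_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T_d=Y_d$. For $j<d$, let $\rho_j$ be the distance to $Z_j$, with $\rho_j=\infty$ if $Z_j$ is empty. The submanifold $Y_j$ is open in the closed set $Z_j$. It therefore has a tubular neighborhood $T_j$, of variable radius, in which $\rho_j$ is the length of the normal vector. The function $\rho_j$ is smooth on $T_j\setminus Y_j$. Since $T_j$ deformation retracts to $Y_j$, property (a) holds.

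We choose $\varepsilon_1,\dots,\varepsilon_{d-1}>0$ in turn. Put $C_0=P$ and
\[
C_j=\{p:\ \rho_i(p)\ge\varepsilon_i\ \text{ for all } i\le j\}.
\]
The compact set $C_{j-1}$ misses $Z_{j-1}$, so it meets $Z_j$ only inside $Y_j$. For all sufficiently small $\varepsilon_j$ we therefore have
\begin{equation}\label{tube}
C_{j-1}\cap\{\rho_j\le2\varepsilon_j\}\subset T_j .
\end{equation}
Call an index $i\le j$ \emph{active} at $p\in C_j$ if $\rho_i(p)\le2\varepsilon_i$. By \eqref{tube}, $\rho_i$ is then smooth near $p$. Let $\alpha$ be the covector dual to a unit vector of $L$; it is defined up to sign. Besides \eqref{tube}, we require the following.

\begin{quote}
$(*_j)$ \ Let $p\in C_j$ lie in the stratum $Y_l$. Then $\alpha$ and the covectors $d\rho_i$, for $i\le j$ active at $p$, are linearly independent on $T_pY_l$.
\end{quote}

Condition $(*_0)$ holds because $L$ is tangent to the strata. Assume $(*_{j-1})$. We claim that $(*_j)$ holds for all sufficiently small $\varepsilon_j$.

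If not, it fails at points $p_\nu$, for values of $\varepsilon_j$ tending to zero. The index $j$ is active at $p_\nu$, since otherwise $(*_{j-1})$ would apply. So $0<\rho_j(p_\nu)\to0$. Passing to a subsequence, we may assume that:
\begin{itemize}
\item all $p_\nu$ lie in one stratum $Y_l$, with $l>j$, and have the same set $A$ of active indices less than $j$;
\item $p_\nu\to p\in C_{j-1}\cap Y_j$ and $T_{p_\nu}Y_l\to\tau$;
\item $\operatorname{grad}\rho_j(p_\nu)$ tends to a unit vector $u$, necessarily normal to $Y_j$ at $p$.
\end{itemize}
The line $\R u$ is the limit of the secants joining $p_\nu$ to its foot point on $Y_j$. By Whitney's conditions, $\tau$ contains both $T_pY_j$ and $u$.

The indices in $A$ are active at $p$. So $(*_{j-1})$ says that $\alpha$ and the $d\rho_i$, $i\in A$, are independent on $T_pY_j$. The covector $\langle u,\cdot\rangle$ vanishes on $T_pY_j$ but not on $\tau$. Hence $\alpha$, the $d\rho_i$ and $\langle u,\cdot\rangle$ are independent on $\tau$. Independence is an open condition, so the corresponding covectors are independent on $T_{p_\nu}Y_l$ for large $\nu$. This contradiction proves the claim.

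Take a smooth function $\zeta:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and set $\zeta(\infty)=1$. Put
\[
\psi_0=1,\qquad \psi_j=\psi_{j-1}\,\zeta(\rho_j/\varepsilon_j)\quad(0<j<d),\qquad \psi_d=0,
\qquad \varphi_j=\psi_{j-1}-\psi_j .
\]
By \eqref{tube} and induction, $\psi_j$ is smooth and supported in $C_j$ for $j<d$. The $\varphi_j$ form a partition of unity, and $\supp\varphi_j\subset T_j$.

Given $p$, let $j<d$ be the largest index with $p\in C_j$. Near $p$, the functions $\psi_l$ with $l>j$ vanish. The others are smooth functions of the $\rho_i$ with $i\le j$ active. By $(*_j)$, the covector $\alpha$ is not in the span of the $d\varphi_l$ at $p$. So it does not vanish on $\ker d\varphi_p$, which is (b).
\end{proof}

\subsection{Straightening the projection}

We recall three facts about a closed nonpositively curved manifold $M=\tilde M/\Gamma$.
\begin{enumerate}
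\item[(N1)] The group $\Gamma$ is torsion free. For $\gamma\ne1$, the union $\Min(\gamma)$ of the geodesics translated by $\gamma$ is closed and convex \citep[II.6]{BH}. Each of its points projects to a point on a closed geodesic.
\item[(N2)] An amenable subgroup $A\subset\Gamma$ is finitely generated and virtually abelian \citep{AB}. It preserves a flat of $\tilde M$, acts cocompactly on that flat, and has a subgroup of finite index that acts on it by translations \citep[II.7]{BH}. For $A=1$ the flat is a point.
\item[(N3)] A measure $\sum m_i\delta_{x_i}$ on $\tilde M$, with finitely many weights $m_i\ge0$ not all zero, has a \emph{barycenter}. This is the unique minimum point of $\sum m_i\operatorname{dist}(\cdot,x_i)^2$. It is equivariant, depends smoothly on the $m_i$ and $x_i$, and lies in every closed convex set that contains the support \citep{Karcher}.
\end{enumerate}

\begin{proposition}\label{straight}
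The map $f$ is homotopic to a smooth map $f':P\to M$ with the following property. For each $p\in P$, either $f'(p)$ lies on a closed geodesic, or $\ker d\varphi_p\subset\ker df'_p$.
\end{proposition}

\begin{proof}
We first pass to a smooth version of the barycentric subdivision of the nerve. Let $\kappa:\R\to\R$ be smooth, zero on $(-\infty,0]$ and positive elsewhere. For each nonempty $J\subset\{1,\dots,d\}$, put
\[
\ell_J=\prod_{i\in J}\kappa(\varphi_i)\prod_{i\in J,\ j\notin J}\kappa(\varphi_i-\varphi_j),
\qquad \lambda_J=\ell_J\Big/\sum_{J'}\ell_{J'} .
\]
The denominator is positive, as one sees by taking for $J'$ the indices at which $\varphi_i$ is largest. The support of $\lambda_J$ lies in $T_J=\bigcap_{i\in J}T_i$. At any point, \emph{the sets $J$ with $\lambda_J>0$ are nested}. Indeed, $i\in J\setminus J'$ and $i'\in J'\setminus J$ would give $\varphi_i>\varphi_{i'}>\varphi_i$.

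Let $\tilde P\to P$ be the pullback of $\tilde M\to M$ by $f$, and let $\tilde f:\tilde P\to\tilde M$ be the equivariant lift of $f$. A \emph{piece of type $J$} is a component $\sigma$ of the preimage of $T_J$ in $\tilde P$, labeled by $J$. By Proposition \ref{partition}(a), its stabilizer $A_\sigma\subset\Gamma$ is amenable. If two pieces $\sigma,\sigma'$ of types $J\subset J'$ meet, then
\begin{equation}\label{nested}
\sigma'\subset\sigma\qquad\text{and}\qquad A_{\sigma'}\subset A_\sigma .
\end{equation}

Let $\lambda_\sigma$ equal $\lambda_J$ on $\sigma$ and zero elsewhere. These functions form a smooth, locally finite, equivariant partition of unity on $\tilde P$. Near any given point, each $\lambda_\sigma$ is either zero or equal to $\lambda_J$. So it is locally a smooth function of $\varphi$.

Choose a flat $\Pi_\sigma$ for each $A_\sigma$ as in (N2), with $\Pi_{\gamma\sigma}=\gamma\Pi_\sigma$. Let $\operatorname{pr}_\sigma:\tilde M\to\Pi_\sigma$ be the nearest point projection, which is smooth. Call $\sigma$ \emph{light} if $A_\sigma=1$, and \emph{heavy} otherwise. If $\sigma$ is light, $\Pi_\sigma$ is a point $x_\sigma$. Put $s=\sum_{\rm light}\lambda_\sigma$, and define maps $b,\tilde f':\tilde P\to\tilde M$ by
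\begin{align*}
b&=\bary\Big(\sum_{\rm light}\lambda_\sigma\,\delta_{x_\sigma}+\kappa(\tfrac12-s)\,\delta_{\tilde f}\Big),\\
\tilde f'&=\bary\Big(\sum_{\rm heavy}\lambda_\sigma\,\delta_{\operatorname{pr}_\sigma\circ\, b}+\kappa(s-\tfrac12)\,\delta_{b}\Big).
\end{align*}
The total masses are $s+\kappa(\frac12-s)$ and $1-s+\kappa(s-\frac12)$, and both are positive. So the two maps are smooth and equivariant. Hence $\tilde f'$ descends to a map $f':P\to M$, which is homotopic to $f$ along geodesics.

On the open set $\{s>\frac12\}$, the term containing $\tilde f$ is absent. There $b$, and hence $\tilde f'$, is locally a smooth function of $\varphi$. This gives the second alternative.

At a point where $s\le\frac12$, the value of $\tilde f'$ is a barycenter of points of the flats $\Pi_\sigma$, where $\sigma$ runs over the heavy pieces with $\lambda_\sigma>0$. The types of these pieces are nested. By \eqref{nested}, the stabilizer of the piece of largest type lies in all their stabilizers, and it contains an element $\gamma\neq1$.

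After replacing $\gamma$ by a power, we may assume that it acts on each of these flats by a translation. The translations are nontrivial, since $\Gamma$ is torsion free and acts freely. So all the flats lie in the convex set $\Min(\gamma)$, and so does the barycenter. This gives the first alternative.
\end{proof}

\subsection{A Stiefel--Whitney number}

All cohomology in this subsection has coefficients in $\Z_2$; see \citet{MS} for the facts used. Put $k=d-\dim M$. For a closed $k$-dimensional submanifold $N\subset P$, define
\[
\nu(N)=\big\langle w_k(L\otimes TN),[N]\big\rangle\in\Z_2 .
\]

\begin{lemma}\label{number}
If $N'$ is the preimage of a regular value under a smooth map homotopic to $f$, then $\nu(N')=1$.
\end{lemma}

\begin{proof}
A regular fiber $N'$ has trivial normal bundle. With $a=w_1(L)$, it follows that
\[
w_k(L\otimes TN')=\sum_j a^j\,w_{k-j}(TN')=\Big(\sum_j a^j\,w_{k-j}(TP)\Big)\Big|_{N'} .
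\]
So for regular fibers, $\nu$ depends only on the class in $H_k(P)$. Regular fibers of homotopic maps to the connected manifold $M$ are homologous. It is therefore enough to compute $\nu(N)$ for $N=\pi^{-1}(\Phi)$, where $\Phi$ is a regular fiber of $F$.

By \eqref{taut} we may write $\pi^*\D=L\oplus L^\perp$. The vertical tangent bundle of $N\to\Phi$ is $L\otimes L^\perp$, and $L\otimes L$ is trivial. Hence
\[
L\otimes TN\cong(L\otimes\pi^*T\Phi)\oplus L^\perp .
\]
Since $\dim\Phi<r$, the bundle $\D|_\Phi$ has a nowhere vanishing section $e$. The component of $e$ in $L^\perp$ vanishes transversally, exactly along the section $\Phi'=\{L=\R e\}$ of $N\to\Phi$. So $w_{r-1}(L^\perp)$ is Poincar\'e dual to $\Phi'$. On $\Phi'$ the bundle $L$ is trivial. Therefore
\[
\nu(N)=\big\langle w_{\dim\Phi}(T\Phi),[\Phi]\big\rangle=\chi(\Phi)\bmod 2=1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
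Suppose that the conclusion fails. Take $\varphi$ and $f'$ from Propositions \ref{partition} and \ref{straight}. By Sard's theorem and the hypothesis on $M$, the map $f'$ has a regular value $y$ that lies on no closed geodesic. Put $N'=f'^{-1}(y)$.

For $p\in N'$ we have $T_pN'=\ker df'_p\supset\ker d\varphi_p$. So $L_p$ is not orthogonal to $T_pN'$. Orthogonal projection is then a nowhere vanishing section of $\operatorname{Hom}(L,TN')\cong L\otimes TN'$. Hence $\nu(N')=0$; when $k=0$, this is because $N'$ must be empty. This contradicts Lemma \ref{number}.
\end{proof}

\subsection{Manifolds with no integrable systems}

\begin{lemma}\label{few}
A closed connected manifold $M$ of dimension at least two has few closed geodesics in each of the following cases:
\begin{enumerate}
\item[(a)] its curvature is nonpositive, and at some point all sectional curvatures are negative;
\item[(b)] it is locally symmetric of noncompact type.
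\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two distinct axes of $\gamma\in\Gamma$ bound a flat strip. So an axis through a point of negative curvature is the only axis of $\gamma$. Hence only countably many closed geodesics meet the open set where the curvature is negative.

(b) For $\gamma\ne1$, the function $\operatorname{dist}(x,\gamma x)^2$ is analytic. It is not constant, since $\tilde M$ has no Euclidean factor \citep[II.6]{BH}. Its minimum set $\Min(\gamma)$ therefore has measure zero, and $\Gamma$ is countable.
\end{proof}

\begin{corollary}\label{count}
Let $M$ have few closed geodesics, and let $h>\max V$.
\begin{enumerate}
\item[(a)] Suppose that the closed manifold $Q^n$ maps to $M$ with odd degree. Then no NH system on $Q$ is integrable at energy $h$. If $\D$ has rank $r\ge2$, there are at most $n+r-4$ functionally independent analytic integrals on the energy level.
\item[(b)] Suppose that the closed manifold $S$, of dimension $m$, has a map to $M$ whose regular fibers have odd Euler characteristic. Then no compressed Chaplygin system on $S$ is integrable at energy $h$. There are at most $2m-4$ functionally independent analytic integrals on the energy level.
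\end{enumerate}
\end{corollary}

\begin{proof}
Only the bounds need proof. Both are equal to $d-3$. Suppose that there are $d-2$ independent analytic integrals on the connected manifold $E$. They define a submersion on a dense open set, so by Sard's theorem the points on regular levels are dense. Each component of a regular level is a closed surface with a nonvanishing vector field. It is a torus or a Klein bottle, and has amenable fundamental group. This contradicts Theorem \ref{main}.
\end{proof}

Part (a) applies to $M$ and to its connected sum with any closed manifold of the same dimension. Part (b) applies in addition to manifolds such as $M\times\mathbb{C}P^2$. The kinetic energy metric need have no relation to the metric of $M$. For $m=2$ and no constraints we recover Kozlov's theorem.

A closed orientable three-manifold is a \emph{graph manifold} if each of its prime summands can be cut along tori into Seifert fibered pieces.

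\begin{corollary}\label{graph}
If there is an integrable reversible flow, of any rank, over a closed orientable three-manifold $Q$, then $Q$ is a graph manifold.
\end{corollary}

\begin{proof}
Suppose not. By geometrization \citep{MT}, some prime summand $M$ is hyperbolic, or has a hyperbolic piece in its torus decomposition. In the second case, \citet[Proposition 2.3 and Section 3.2]{Leeb} constructs a nonpositively curved metric on $M$. Up to scale, it changes the metric of the hyperbolic piece only in the cusps. So in both cases Lemma \ref{few}(a) applies. Collapsing the other summands gives a map $Q\to M$ of degree one, and this contradicts Theorem \ref{main}.
\end{proof}

Graph manifolds also appear in the theorem of \citet{Fomenko} on Bott integrable systems with two degrees of freedom. There the three-manifold is the energy level. Here it is the configuration or shape space, and the energy level of a compressed Chaplygin system has dimension five.

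\section{Nonholonomic dynamics: integrable moving frames}\label{examples}

We now construct integrable NH systems on manifolds where Taimanov's theorem excludes analytically integrable geodesic flows. We use freely the theorems of Whitney, Morrey and Grauert: closed analytic manifolds embed analytically in Euclidean space, smooth bundles over them have analytic structures, and smooth maps and sections have analytic approximations.

\subsection{Frames with constant quasivelocities}

Given vector fields $Z_1,\dots,Z_r$ and $\xi\in\R^r$, we write $Z_\xi=\sum\xi_iZ_i$. The first lemma is a special case of Hamel's equations \citep[Section 1.1]{EKMR}.

\begin{lemma}\label{hamel}
Let $Z_1,\dots,Z_r$ be a frame of $\D$. Let $\eta^1,\dots,\eta^r$ be 1-forms on $Q$ with $\eta^i(Z_j)=\delta^i_j$ and $d\eta^i|_\D=0$. Take $V=0$, and any metric for which the $Z_i$ are orthonormal and $\D^\perp=\bigcap\ker\eta^i$. Then the motions are the integral curves of the fields $Z_\xi$, with $\xi$ constant.
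\end{lemma}

\begin{proof}
Put $\xi_i=\eta^i(\dot q)$. The Lagrangian is $\frac12\sum\xi_i^2$, plus a term that vanishes to second order on $\D$. Along a curve tangent to $\D$, its Euler--Lagrange covector is therefore
\[
\sum_i\big(\dot\xi_i\,\eta^i+\xi_i\,d\eta^i(\dot q,\cdot)\big).
\]
Its value on $Z_j$ is $\dot\xi_j$.
\end{proof}

If the $Z_i$ preserve a volume form $\mu$, this flow preserves $\mu\wedge d\xi_1\wedge\dots\wedge d\xi_r$.

\begin{lemma}\label{bracket}
Let $Q\to B$ be an analytic principal $\T^k$-bundle over a connected base, with generators $R_1,\dots,R_k$. Let $Z_i$ be invariant analytic vector fields whose projections are bracket generating on $B$. Then either the $Z_i$ are bracket generating on $Q$, or there is a closed invariant 1-form $\beta$ with $\beta(Z_i)=0$ and $\beta(R_\alpha)=c_\alpha$, for some constant $c\ne0$.
\end{lemma}

\begin{proof}
Let $\mathcal L_q$ be the space of values at $q$ of the Lie algebra generated by the $Z_i$. The torus preserves $\mathcal L$. By analyticity, so do the flows of the $Z_i$ \citep{Nagano}. These transformations also preserve the $R_\alpha$. Together they act transitively on $Q$, by Chow's theorem on $B$.

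So $\mathcal L$ is an involutive distribution of constant rank that projects onto $TB$. Moreover the subspace $\mathfrak h=\{u:\sum u_\alpha R_\alpha\in\mathcal L_q\}$ of $\R^k$ does not depend on $q$.

If $\mathcal L\ne TQ$, choose $c\neq0$ orthogonal to $\mathfrak h$. Define $\beta$ by $\beta|_{\mathcal L}=0$ and $\beta(R_\alpha)=c_\alpha$. This form is invariant, so $d\beta(R_\alpha,\cdot)=0$. By involutivity $d\beta|_{\mathcal L}=0$. Hence $d\beta=0$.
\end{proof}

We will use the following remark twice. If analytic 2-forms $\Omega^\alpha$ span $\Lambda^2T^*B$ at every point, then every analytic 2-form is a combination of them with analytic coefficients. One takes the coefficient vector of least norm.

\begin{proposition}\label{frame}
Let $Z_1,\dots,Z_m$ be an analytic frame on a closed manifold $S$ of dimension $m\ge2$. There is a totally nonholonomic $\T^k$-Chaplygin system with shape space $S$ and $V=0$ whose compressed motions are the integral curves of the $Z_\xi$. The $Z_i$ are orthonormal for its compressed metric.
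\end{proposition}

\begin{proof}
Embed $S$ in a Euclidean space with coordinates $x_a$. Among the forms $x_a\,dx_b$ on $S$, choose $a^1,\dots,a^k$ so that the $da^\alpha$ are a basis of the real linear span of the forms $dx_a\wedge dx_b$. Then the $da^\alpha$ span $\Lambda^2T^*S$ at every point.

On $Q=S\times\T^k$, with angles $\tau^\alpha$, take the connection $\vartheta^\alpha=d\tau^\alpha+a^\alpha$. No nonzero constant combination of the $\vartheta^\alpha$ is closed. So the connection is totally nonholonomic, by Lemma \ref{bracket}.

Let $\theta^i$ be the coframe dual to the $Z_i$, and write $d\theta^i=\sum_\alpha u^i_\alpha\,da^\alpha$. The forms $\eta^i=\theta^i-\sum_\alpha u^i_\alpha\vartheta^\alpha$ satisfy $d\eta^i|_\D=0$. Apply Lemma \ref{hamel} to the horizontal lifts of the $Z_i$, with the invariant metric $\sum(\eta^i)^2+\sum(\vartheta^\alpha)^2$.
\end{proof}

Closed orientable three-manifolds are parallelizable. So each of them carries a Chaplygin system with two independent analytic integrals on every positive energy level. \emph{On closed orientable hyperbolic three-manifolds, the bound in Corollary \ref{count}(b) is therefore attained.}

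\subsection{Example: plane sections of a surface}

\begin{theorem}\label{circle}
Let $S$ be the total space of a principal circle bundle over a closed oriented surface of any genus. Then $S$ is the shape space of an analytic, totally nonholonomic Chaplygin system with $V=0$, whose compressed flow has the following properties.
\begin{enumerate}
\item[(a)] It preserves the Liouville measure.
\item[(b)] It has four independent integrals, linear in the velocities. Their regular level sets are unions of two-tori, on which the flow is linear in the original time.
\item[(c)] No positive energy level carries a closed 2-form whose kernel is the direction of the flow. In particular, the compressed system is not Hamiltonizable.
\end{enumerate}
\end{theorem}

\paragraph{The frame.} Realize the base as an analytic surface $\Sigma\subset\R^3$, with position vector $x$, unit normal $n$ and area form $dA$. We require a point $x_0$ at which $dn$ has rank one. To obtain it, start from a smooth embedding that contains a piece of a torus of revolution around a point of its top circle. On this piece one principal curvature is nonzero and the other changes sign. Both properties survive a $C^2$-small analytic approximation.

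Let $R$ generate the circle action on $S$, with period $2\pi$. Choose an analytic connection form $\vartheta$, and denote horizontal lifts by a superscript $h$. For $\xi\in\R^3$, put\footnote{The vector $\xi\times n$ is the velocity of the center of a rolling unit ball with angular velocity $\xi$, when the center moves on $\Sigma$. The number $\xi\cdot n$ is its rate of spin. The angular velocity is constant in the formal limit where the mass is negligible compared with the moment of inertia.}
\begin{equation}\label{sections}
Z_\xi=(\xi\times n)^h+(\xi\cdot n)\,R .
\end{equation}
At each point, $\xi\mapsto Z_\xi$ is an isomorphism from $\R^3$ to the tangent space. So \eqref{sections} defines a frame, and we take the Chaplygin system given by Proposition \ref{frame}. We identify $TS$ with $S\times\R^3$ by means of this frame.

\begin{proof}[Proof of (a) and (b)]
Contracting $dA$ with $\xi\times n$ gives $d(\xi\cdot x)$. Hence
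\[
i_{Z_\xi}(\vartheta\wedge dA)=(\xi\cdot n)\,dA-\vartheta\wedge d(\xi\cdot x).
\]
The differential of this form is pulled back from a 3-form on $\Sigma$, so it vanishes. Thus the flow preserves $\vartheta\wedge dA\wedge d^3\xi$. Since $\vartheta\wedge dA$ takes the value $\pm1$ on the orthonormal frame \eqref{sections}, this is the Liouville measure.

The functions $\xi_1,\xi_2,\xi_3$ and $\xi\cdot x$ are independent integrals, linear in the velocities. A value $(\xi,c)$ in their image is regular exactly when $\xi\neq0$ and the plane $\xi\cdot x=c$ is transverse to $\Sigma$. The level set is then the preimage in $S$ of the plane section, which is a finite union of two-tori. On each torus the fields $Z_\xi$ and $R$ commute and are independent. So the flow is linear.
\end{proof}

These circle bundles realize all six Seifert geometries, and every closed Seifert manifold is finitely covered by one of them \citep{Scott}. For the geometries $\mathrm{Nil}$, $H^2\times\R$ and $\widetilde{SL}_2$, the fundamental group is not virtually abelian.

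\subsection{The plane section system is not Hamiltonizable}

Periodic orbits as a source of obstructions to Hamiltonization are discussed by \citet{BBM}. For the orbit used here all the multipliers equal one, and the obstruction lies in the Jordan form.

\begin{proof}[Proof of (c)]
By homogeneity it is enough to consider the level $E=S\times S^2$, where $|\xi|=1$. The flow commutes with the circle action. It projects to the flow of the field $(\xi\times n(x),0)$ on $\Sigma\times S^2$.

Put $n_0=n(x_0)$. The projected field vanishes at $(x_0,n_0)$, and the circle above this point is an orbit of period $2\pi$. Let $W=T_{x_0}\Sigma=T_{n_0}S^2$. Define operators on $W$ by $A=dn_{x_0}$ and $J=n_0\times{}$. The linearization of the projected field is the operator
\[
\mathcal M(u,w)=\big(J(Au-w),\,0\big)\qquad\text{on } W\oplus W .
\]
Along the orbit, the projection identifies $TE/\R X$ with $W\oplus W$. So the linearized return map is $\exp(2\pi\mathcal M)$.

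The operator $A$ is symmetric of rank one. Hence $JA$ has zero trace and zero determinant, and $(JA)^2=0$. It follows that $\mathcal M^3=0$, while
\[
\mathcal M^2(u,w)=\big(JAJ(Au-w),\,0\big)
\]
has rank one.

A closed 2-form on $E$ with kernel $\R X$ is invariant under the flow. It would induce a symplectic form $\omega$ on $W\oplus W$, preserved by $\exp(t\mathcal M)$ for all $t\in2\pi\Z$. As $\exp(t\mathcal M)$ is polynomial in $t$, it would preserve $\omega$ for all real $t$. Then
\[
\omega(\mathcal M^2\,\cdot\,,\,\cdot\,)=-\omega(\mathcal M\,\cdot\,,\mathcal M\,\cdot\,)
\]
would be a skew form of rank one, which is impossible.

Finally, the symplectic form of a Hamiltonization would restrict to a closed 2-form on $E$ with kernel $\R X$.
\end{proof}

\subsection{Arbitrary fundamental groups}

\begin{theorem}\label{groups}
For every finitely presented group $\Gamma$ there is a closed manifold $Q$ with $\pi_1(Q)\cong\Gamma$ that carries an integrable, totally nonholonomic analytic system with $V=0$. The system preserves an analytic volume form, its integrals are linear in the velocities, and its flow on the generic invariant tori is linear. One can take $\dim Q=25$ and $r=5$.
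\end{theorem}

\begin{proof}
\emph{The base.} Take a finite connected simplicial 2-complex with fundamental group $\Gamma$, and wedge it with twenty 2-spheres. Embed the result in $\R^5$. It has a compact regular neighborhood $\mathcal N=\{g\ge0\}$, where $g$ is analytic and $0$ is a regular value. Put
\[
B=\{(y,t)\in\R^5\times\R:\ t^2=g(y)\}.
\]
This closed analytic 5-manifold is the double of $\mathcal N$. The complex has codimension three, so $\pi_1(\partial\mathcal N)\to\pi_1(\mathcal N)$ is an isomorphism. By van Kampen's theorem, $\pi_1(B)\cong\Gamma$.

Write $g_i=\partial g/\partial y_i$. The fields
\[
X_i=t\,\frac{\partial}{\partial y_i}+\frac{g_i}{2}\,\frac{\partial}{\partial t},\qquad i=1,\dots,5,
\]
are tangent to $B$. They span $TB$ where $t\ne0$. Where $t=0$ they span the direction $\partial/\partial t$, and the brackets
\[
[X_i,X_j]=\frac12\Big(g_i\frac{\partial}{\partial y_j}-g_j\frac{\partial}{\partial y_i}\Big)
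\]
span the tangent space of $\partial\mathcal N$. So the $X_i$ are bracket generating.

Since $2t\,dt=dg$ on $B$, the form $\mu=d^5y/t$ extends to an analytic volume form. Each $i_{X_i}\mu$ is closed, so the $X_i$ preserve $\mu$.

\emph{The bundle.} The projection $B\to\mathcal N$ has a continuous section. So there are twenty 2-spheres in $B$, and classes $e_1,\dots,e_{20}\in H^2(B;\Z)$ dual to them. Let $Q\to B$ be the principal $\T^{20}$-bundle with these Chern classes. The map $\pi_2(B)\to\pi_1(\T^{20})$ is onto, so $\pi_1(Q)\cong\Gamma$.

Choose an analytic connection $\vartheta^1,\dots,\vartheta^{20}$. With $x=(y,t)$, add large multiples of the fifteen forms $x_a\,dx_b$, $a<b$, to $\vartheta^6,\dots,\vartheta^{20}$, one to each. In this way we arrange that $d\vartheta^6,\dots,d\vartheta^{20}$ span $\Lambda^2T^*B$ everywhere. Let $\D$ be spanned by the five pointwise independent fields
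\[
Z_i=X_i^h+R_i,\qquad i=1,\dots,5 .
\]
A form $\beta$ as in Lemma \ref{bracket} would differ from $\sum c_\alpha\vartheta^\alpha$ by a form on $B$. Then $\sum c_\alpha e_\alpha=0$ in real cohomology, which is false. So $\D$ is totally nonholonomic.

\emph{The dynamics.} The forms $\vartheta^\alpha$ with $\alpha>5$ annihilate $\D$. For $i\le5$, write $d\vartheta^i=\sum_{\alpha>5}u^i_\alpha\,d\vartheta^\alpha$, and put $\eta^i=\vartheta^i-\sum_{\alpha>5}u^i_\alpha\vartheta^\alpha$. These forms satisfy the hypotheses of Lemma \ref{hamel}. So there is an analytic metric whose NH motions are the integral curves of the $Z_\xi$. The $Z_i$ are torus invariant and project to fields that preserve $\mu$. Hence they preserve $\vartheta^1\wedge\dots\wedge\vartheta^{20}\wedge\mu$.

Along a motion, $\dot y=t\xi$. So $\xi$ and $y\wedge\xi$ are integrals, linear in the velocities. For $\xi\ne0$, a level set is the preimage in $Q$ of a line $\ell\subset\R^5$ with direction $\xi$.

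If $\ell$ is transverse to $\partial\mathcal N$, its preimage in $B$ is a finite union of circles, on which $\sum\xi_iX_i$ has no zeros. Each component of the level set is then a torus $\T^{21}$. The fields $Z_\xi,R_1,\dots,R_{20}$ commute and are independent on it, so the flow is linear.

By Sard's theorem, almost every line with a given direction is transverse to $\partial\mathcal N$. The projection $B\to\R^5$ is open on the dense set $\{t\ne0\}$. So these tori fill a dense subset of every positive energy level.
\end{proof}

\section{Scope of the results and final comments}

\subsection{The hypotheses of the main theorem}

Neither condition in \eqref{rev} can be dropped from Theorem \ref{main}, and neither can the parity assumption. Let $\Sigma$ be a closed oriented surface of genus at least two.

\paragraph{Reversibility.} For a hyperbolic metric on $\Sigma$, the curves of a fixed constant geodesic curvature greater than one are circles. They define a magnetic flow without zeros on the unit tangent bundle. The center of the circle is an analytic integral whose level sets are orbits.

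\paragraph{Equilibria.} The field $(\xi\times n,0)$ on $\Sigma\times S^2$ is reversed by $\iota$, and its generic level sets are unions of circles. It vanishes where $\xi=\pm n$.

\paragraph{Parity.} The manifolds of Theorem \ref{circle} map to $\Sigma$ with circle fibers, whose Euler characteristic is zero.

\subsection{Invariant measures, integrability and Hamiltonization}

\citet[Section 4]{EKMR} propose to find out which NH systems with invariant tori and an invariant measure have an affine symplectic structure. They also ask when the compressed connection is projectively equivalent to a Riemannian one.

Theorem \ref{circle} shows that neither property follows from an invariant measure, a full set of linear integrals and linear flow on two-tori. For the second property, note that the unit tangent bundle of a Riemannian metric carries a 2-form of the kind excluded by (c). This concerns the compressed level. After a further reduction by the circle, and for fixed $\xi$, the system becomes the Hamiltonian flow of $\xi\cdot x$ on $\Sigma$.

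\subsection{Open questions}

We have not proved a converse of Corollary \ref{graph}. The first case to decide is that of $\mathrm{Sol}$ manifolds. There a left invariant frame gives a Chaplygin system whose level sets have solvable fundamental group, but they are not tori. We also do not know whether Theorem \ref{groups} holds for shape spaces of Chaplygin systems.

Finally, Theorem \ref{main} says nothing about arbitrary $C^\infty$ integrals. Its proof does apply to any smooth vector field satisfying \eqref{rev} that has a stratification as in Proposition \ref{strat}. So over the manifolds of Theorem \ref{main}, no such smooth field has one.

{\footnotesize
\begin{thebibliography}{99}

\bibitem[Adams and Ballmann(1998)]{AB}
Adams, S., Ballmann, W. [1998], Amenable isometry groups of Hadamard spaces, {\em Math. Ann.} \textbf{312}, 183--195.

\bibitem[Bates and Cushman(1999)]{BatesCushman}
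Bates, L., Cushman, R. [1999], What is a completely integrable nonholonomic dynamical system?, {\em Rep. Math. Phys.} \textbf{44}, 29--35.

\bibitem[Bierstone and Milman(1988)]{BM}
Bierstone, E., Milman, P. [1988], Semianalytic and subanalytic sets, {\em Publ. Math. IH\'ES} \textbf{67}, 5--42.

\bibitem[Bogoyavlenskij(1998)]{Bogo}
Bogoyavlenskij, O.I. [1998], Extended integrability and bi-Hamiltonian systems, {\em Comm. Math. Phys.} \textbf{196}, 19--51.

\bibitem[Bolsinov, Borisov and Mamaev(2011)]{BBM}
Bolsinov, A.V., Borisov, A.V., Mamaev, I.S. [2011], Hamiltonization of non-holonomic systems in the neighborhood of invariant manifolds, {\em Regul. Chaotic Dyn.} \textbf{16}, 443--464.

\bibitem[Bolsinov and Jovanovi\'c(2003)]{BJ}
Bolsinov, A.V., Jovanovi\'c, B. [2003], Integrable geodesic flows on Riemannian manifolds: construction and obstructions, arXiv:math-ph/0307015.

\bibitem[Bolsinov and Taimanov(2000)]{BT}
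Bolsinov, A.V., Taimanov, I.A. [2000], Integrable geodesic flows with positive topological entropy, {\em Invent. Math.} \textbf{140}, 639--650.

\bibitem[Bridson and Haefliger(1999)]{BH}
Bridson, M., Haefliger, A. [1999], {\em Metric Spaces of Non-Positive Curvature}, Springer.

\bibitem[Butler(1999)]{Butler99}
Butler, L.T. [1999], A new class of homogeneous manifolds with Liouville-integrable geodesic flows, {\em C. R. Math. Acad. Sci. Soc. R. Can.} \textbf{21}, 127--131.

\bibitem[Butler(2005)]{Butler05}
Butler, L.T. [2005], Invariant fibrations of geodesic flows, {\em Topology} \textbf{44}, 769--789.

\bibitem[van den Dries(1998)]{vdD}
van den Dries, L. [1998], {\em Tame Topology and O-minimal Structures}, Cambridge University Press.

\bibitem[van den Dries and Miller(1996)]{vdDM}
van den Dries, L., Miller, C. [1996], Geometric categories and o-minimal structures, {\em Duke Math. J.} \textbf{84}, 497--540.

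\bibitem[Ehlers, Koiller, Montgomery and Rios(2004)]{EKMR}
Ehlers, K., Koiller, J., Montgomery, R., Rios, P.M. [2004], Nonholonomic systems via moving frames: Cartan equivalence and Chaplygin Hamiltonization, arXiv:math-ph/0408005; in {\em The Breadth of Symplectic and Poisson Geometry}, Birkh\"auser, 2005, 75--120.

\bibitem[Fomenko(1986)]{Fomenko}
Fomenko, A.T. [1986], A Morse theory for integrable Hamiltonian systems, {\em Dokl. Akad. Nauk SSSR} \textbf{287}, 1071--1075.

\bibitem[Garc\'ia-Naranjo and Marrero(2020)]{GNM}
Garc\'ia-Naranjo, L.C., Marrero, J.C. [2020], The geometry of nonholonomic Chaplygin systems revisited, {\em Nonlinearity} \textbf{33}, 1297--1341.

\bibitem[Goresky and MacPherson(1988)]{GM}
Goresky, M., MacPherson, R. [1988], {\em Stratified Morse Theory}, Springer.

\bibitem[Gromov(1982)]{Gromov}
Gromov, M. [1982], Volume and bounded cohomology, {\em Publ. Math. IH\'ES} \textbf{56}, 5--99.

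\bibitem[Karcher(1977)]{Karcher}
Karcher, H. [1977], Riemannian center of mass and mollifier smoothing, {\em Comm. Pure Appl. Math.} \textbf{30}, 509--541.

\bibitem[Kozlov(1979)]{Kozlov79}
Kozlov, V.V. [1979], Topological obstructions to the integrability of natural mechanical systems, {\em Dokl. Akad. Nauk SSSR} \textbf{249}, 1299--1302.

\bibitem[Kozlov(2002)]{Kozlov02}
Kozlov, V.V. [2002], On the integration theory of equations of nonholonomic mechanics, {\em Regul. Chaotic Dyn.} \textbf{7}, 161--176.

\bibitem[Kruglikov(2001)]{Kruglikov}
Kruglikov, B. [2001], Examples of integrable sub-Riemannian geodesic flows, arXiv:math/0105128.

\bibitem[Leeb(1995)]{Leeb}
Leeb, B. [1995], 3-manifolds with(out) metrics of nonpositive curvature, {\em Invent. Math.} \textbf{122}, 277--289; arXiv:dg-ga/9410002.

\bibitem[Mather(2012)]{Mather}
Mather, J. [2012], Notes on topological stability, {\em Bull. Amer. Math. Soc.} \textbf{49}, 475--506.

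\bibitem[Milnor and Stasheff(1974)]{MS}
Milnor, J., Stasheff, J. [1974], {\em Characteristic Classes}, Princeton University Press.

\bibitem[Morgan and Tian(2014)]{MT}
Morgan, J., Tian, G. [2014], {\em The Geometrization Conjecture}, American Mathematical Society.

\bibitem[Nagano(1966)]{Nagano}
Nagano, T. [1966], Linear differential systems with singularities and an application to transitive Lie algebras, {\em J. Math. Soc. Japan} \textbf{18}, 398--404.

\bibitem[Scott(1983)]{Scott}
Scott, P. [1983], The geometries of 3-manifolds, {\em Bull. London Math. Soc.} \textbf{15}, 401--487.

\bibitem[Taimanov(1988)]{Taimanov88}
Taimanov, I.A. [1988], Topological obstructions to integrability of geodesic flows on non-simply-connected manifolds, {\em Math. USSR Izv.} \textbf{30}, 403--409.

\bibitem[Taimanov(1997)]{Taimanov97}
Taimanov, I.A. [1997], Integrable geodesic flows of non-holonomic metrics, {\em J. Dynam. Control Systems} \textbf{3}, 129--147; arXiv:dg-ga/9610012.

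\bibitem[Tamm(1981)]{Tamm}
Tamm, M. [1981], Subanalytic sets in the calculus of variation, {\em Acta Math.} \textbf{146}, 167--199.

\bibitem[Verdier(1976)]{Verdier}
Verdier, J.-L. [1976], Stratifications de Whitney et th\'eor\`eme de Bertini--Sard, {\em Invent. Math.} \textbf{36}, 295--312.

\end{thebibliography}
}

\end{document}
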